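# Geometric Cluster Algorithm with an Exact Implicit Solvent

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometric cluster algorithm moves a colloid together with the solvent that it displaces. At size ratio $\alpha$ in $d$ dimensions, such a move takes of order $\alpha^d$ operations, and the method fails once the solvent clusters percolate. We construct a rejection-free geometric cluster algorithm whose clusters contain only colloids. It samples the exact colloid distribution, including all solvent-mediated many-body forces, for finite-range solvents that obey a spatial mixing condition. For stable suspensions below a fixed colloid volume fraction, we prove relaxation within a bounded number of moves per colloid, at a mean cost $O(\alpha^{d-2})$ per move. We also exhibit a solvent for which these bounds hold at every activity, although the clusters of the original algorithm percolate at high activity.

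## I. Introduction

Mixtures of very large and very small particles are difficult to simulate. Nearly all degrees of freedom belong to the small species, here called the solvent, and these obstruct the motion of the colloids that one wishes to study. Dress and Krauth [1] overcame the obstruction for hard spheres by point-reflecting clusters of particles. Liu and Luijten [2,3] generalized this geometric cluster algorithm (GCA) to arbitrary pair potentials, obtaining rejection-free continuum counterparts of the Swendsen–Wang and Wolff methods [4].

Two limitations remain. First, a reflected colloid lands on a number of solvent particles proportional to its volume, and all of them must be moved. Second, the solvent clusters percolate at a density unrelated to any phase transition. For hard spheres, Ref. [3] reports a limiting volume fraction of about 0.23, or 0.34 with a biased pivot.

Extensions to phase coexistence [5] and anisotropic particles [6] retain this cluster construction. Clusters can be cleaved at the price of rejections [7]. Event-chain methods for asymmetric mixtures [8] avoid clusters but still move the solvent explicitly. Implicit treatments typically truncate the effective Hamiltonian [9] or assume noninteracting depletants [10].

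In this article we remove an *interacting* solvent from the GCA without approximation. We show that the solvent is equivalent to an ideal gas of objects that we call ghosts, each of which is one run of a local sampling procedure. Ghosts do not interact with each other, so they form no clusters of their own. In three dimensions, the work per colloid move in a stable, dilute suspension drops from order $\alpha^3$ to $O(\alpha)$, and the number of moves needed for relaxation is bounded uniformly in $\alpha$. We know of no earlier exact algorithm for an interacting solvent with a relaxation cost sublinear in the number of solvent particles.

Several ingredients are borrowed. The local sampler adapts the lattice recursion of Anand and Jerrum [11], using a Bernoulli factory as Anand *et al.* [12] do in the continuum. The bond test adapts the Poisson minibatch rule of Zhang *et al.* [13], a relative of the penalty method [14]. Representing an exponential by a Poisson process is standard in exact simulation [15], and our joint distribution of positions and bonds is of Edwards–Sokal type [16]. The new elements are the ghost representation, the cluster decomposition built on it, and the performance bounds. All results are analytical.

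## II. Algorithm description

### A. Model and explicit-solvent algorithm

We consider a periodic cube of side $L$ and volume $\Omega$ in $d\ge2$ dimensions. Energies are in units of $k_{\rm B}T$, and all potentials are even and bounded below.

The solvent pair potential $\phi(x)$ vanishes for $|x|\ge1$. We write $\phi_\omega(y)=\sum_{x\in\omega}\phi(y-x)$ and assume that $\phi_\omega\ge-B$ for every configuration $\omega$ of finite energy. This covers repulsive potentials ($B=0$) and hard cores with attractive tails.

There are $N$ colloids of diameter $\alpha\ge1$, at positions $X=(X_1,\dots,X_N)$. Their pair potential $U(x)$ is infinite for $|x|<\alpha$ and zero for $|x|\ge2\alpha$. The colloid–solvent potential $\psi(y)$ vanishes for $|y|\ge b=\alpha/2+1$. The solvent is coupled to a reservoir of activity $z$, so that it experiences the activity field

$$a_X(y)=z\exp\Big[-\sum_i\psi(y-X_i)\Big].$$

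We fix $\lambda$ such that $a_X\le\lambda e^{-B}$ for every nonoverlapping set of colloids. If $\phi$ and $\psi$ are repulsive, we may take $\lambda=z$.

In a field $h$, a solvent configuration has weight $w_h(\omega)=\prod_{x\in\omega}h(x)\prod_{\{x,y\}\subset\omega}e^{-\phi(x-y)}$. Let $\Xi(h)$ be the grand partition function and $\mu_h$ the Gibbs distribution. Our target is the exact colloid distribution

$$\pi(X)\propto\exp\Big[-\sum_{i<j}U(X_i-X_j)\Big]\,\Xi(a_X).\tag{1}$$

The insertion factor $p(y;h)$ is the average of $e^{-\phi_\omega(y)}$ under $\mu_h$. Differentiating the series for $\Xi$ along a line of fields $h_t$ gives

$$\frac{d}{dt}\ln\Xi(h_t)=\int \dot h_t(y)\,p(y;h_t)\,dy.\tag{2}$$

Let $\delta(r)$ be the supremum of $|p(0;h)-p(0;h')|$ over compactly supported fields $0\le h,h'\le\lambda$ on $\mathbb R^d$ that agree for $|y|<r$. Throughout, we assume the **mixing condition**

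$$r^{d-1}\delta(r)\to0\qquad(r\to\infty).\tag{3}$$

For repulsive potentials this follows from strong spatial mixing [17], which makes $\delta$ decay exponentially. Göbel *et al.* [18] proved strong spatial mixing for finite-range repulsive potentials whenever $\lambda<\lambda_{\rm spec}$. Here $1/\lambda_{\rm spec}$ is the supremum of minus the Fourier transform of $1-e^{-\phi}$, and $\lambda_{\rm spec}=\infty$ if that transform is nonnegative.

We recall the GCA of Ref. [3]. A uniformly random pivot defines a point reflection $R$. For each pair of particles of either species, let $\Delta$ be the change in pair energy if only one of the two is reflected. The pair is left unbonded with probability $\min(1,e^{-\Delta})$, and connected components are reflected as units. If $\psi$ is infinite for $|y|<\alpha/2$, the mean number of solvent particles overlapping a reflected colloid equals the solvent density times the volume of that ball. This is the cost of order $\alpha^d$.

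Below, $C$ and $c$ denote positive constants that depend on $d$ and the solvent, but not on $\alpha$, $N$ or $L$. Arithmetic on real numbers, evaluating a potential or an elementary function, drawing a random number and accessing a cell list each count as one operation.

### B. Local sampling of the solvent

Call a field *admissible* if it equals $ae^{-\phi_\omega}$, with $0\le a\le\lambda e^{-B}$ and $\omega$ of finite energy. Such a field is at most $\lambda$. Under $\mu_h$, the configuration $\sigma$ in a region $Q$ has density

$$w_h(\sigma)\,\frac{\Xi(h^\sigma)}{\Xi(h)},\qquad h^\sigma=h\,1_{Q^c}\,e^{-\phi_\sigma}.\tag{4}$$

Given $\sigma$, the remaining solvent has distribution $\mu_{h^\sigma}$, and $h^\sigma$ is again admissible.

An admissible field supported in a region $\Lambda$ can be sampled by repeated *trials*. A trial draws a Poisson configuration $\sigma$ of density $\lambda$ in $\Lambda$ and accepts it with probability $\lambda^{-|\sigma|}w_h(\sigma)\le1$. It succeeds with probability $e^{-\lambda|\Lambda|}\Xi(h)\ge e^{-\lambda|\Lambda|}$.

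By Eq. (3), we can fix an integer $k\ge2$ such that

$$4^d\lambda\,\delta(2k-2)\le\frac\varepsilon2,\qquad \varepsilon=\frac1{2eK},\qquad K=(2k+3)^d-(2k+1)^d.\tag{5}$$

Set $\ell=(2k+2)\sqrt d$ and assume $L\ge4(\alpha+\ell)$. For a cube $Q$ of side 2, let $\Lambda$ be the concentric cube of side $4k+2$. It is enclosed by a shell of $K$ cubes of side 2. The following procedure samples the solvent in $Q$ for an admissible field $h$.

1. Let $\varrho_0$ be the marginal on $Q$ for the field $h_0=h1_\Lambda$. With probability $1-\varepsilon$, return a sample from $\varrho_0$, obtained by trials.
2. Otherwise *branch*. Sample the $K$ shell cubes in turn by recursive calls, updating the field as in Eq. (4) after each call.
3. Let $h_1$ be the resulting field restricted to $\Lambda$, and $\varrho_1$ its marginal on $Q$. Return a sample from $[\varrho_1-(1-\varepsilon)\varrho_0]/\varepsilon$, and discard the shell.

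The recursion tree is determined by the branching decisions alone, so it can be drawn in advance without knowing $h$. Let $q_n$ be the probability that it has $n$ branchings.

**Lemma.** *The procedure returns an exact sample from the marginal of $\mu_h$ on $Q$, and $q_n\le2^{-n}$. Given a tree with $n$ branchings, it evaluates $h$ only within distance $r_n=(n+1)\ell$ of the center of $Q$, and its expected work is at most $C(n+1)^2$.*

*Proof.* We first implement step 3. Define

$$P_0=e^{-2\lambda|\Lambda|}\,\Xi(h_0^\sigma)\,\Xi(h_1),\qquad P_1=e^{-2\lambda|\Lambda|}\,\Xi(h_1^\sigma)\,\Xi(h_0).$$

By Eq. (4), the required density is proportional to $w_h(\sigma)[P_1-(1-\varepsilon)P_0]$.

Apply Eq. (2) to the linear interpolation from $h_j$ to $h_j^\sigma$, for $j=0,1$. The two interpolations agree on the central cube of side $4k$. They have the same derivative, which is bounded by $\lambda$ and supported in the central cube of side 4. Hence $|\ln(P_0/P_1)|\le4^d\lambda\,\delta(2k-2)\le\varepsilon/2$, and

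$$P_1-(1-\varepsilon)P_0\ge c_0=(1-e^{-\varepsilon/2})\,e^{-2\lambda|\Lambda|}.$$

Two independent trials give a coin of bias $P_0$ or $P_1$. Choosing at random between these coins, we can toss one of bias $\beta=[1-P_1+(1-\varepsilon)P_0]/2$. Whenever $2\beta\le1-c_0$, Huber's Bernoulli factory [19] produces an exact coin of bias $2\beta$ from at most $19/c_0$ such tosses on average. It shows tails with probability $P_1-(1-\varepsilon)P_0$. We repeat trials on $Q$ until one succeeds and the associated coin shows tails. This performs step 3 with a bounded mean number of trials.

There are $\binom{Kn}{n}/[(K-1)n+1]\le(eK)^n$ trees with $n$ branchings, each of probability $\varepsilon^n(1-\varepsilon)^{(K-1)n+1}$. Thus $q_n\le2^{-n}$. The tree is finite almost surely because $\varepsilon K<1$.

If the shell is sampled exactly, the output distribution is the average of $\varrho_1$ over the shell. This is the true marginal, because the shell separates $\Lambda$ from the exterior. Let $\epsilon_*$ be the supremum, over cubes and admissible fields, of the total-variation error of the procedure. The shell has error at most $K\epsilon_*$, so $\epsilon_*\le\varepsilon K\epsilon_*$ and $\epsilon_*=0$.

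Each level of recursion shifts the center by at most $\ell$, which gives the radius $r_n$. There are $Kn+1$ calls. Given its past, each makes a bounded mean number of field evaluations and returns a bounded mean number of particles. Each evaluation involves at most the particles returned so far, which gives the bound on the work. ∎

### C. The solvent as an ideal gas of ghosts

A *ghost* $\gamma=(u,s,t,\zeta)$ consists of a position $u$, a sign $s=\pm1$, a number $t\in[0,1]$, and a tape $\zeta$ holding the tree and all other random numbers. Let $\nu$ be the measure on ghosts for which $u$ has density $\lambda$, $s$ and $t$ are uniform, and $\zeta$ has its natural distribution.

To *run* a ghost in a colloid configuration $X$, we apply the procedure to the cube centered at the origin, in the field $y\mapsto t\,a_X(u+sy)$. If the output is $\sigma$, we declare the ghost *allowed* with probability $a_X(u)e^{-\phi_\sigma(0)}/\lambda$, again using the tape. Write $\chi_\gamma(X)=1$ if it is allowed and $0$ otherwise. The lemma and Eq. (2) give

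$$\int\chi_\gamma(X)\,d\nu=\int_0^1dt\int du\;a_X(u)\,p(u;ta_X)=\ln\Xi(a_X).\tag{6}$$

Thus $\Xi(a_X)$ is exactly the partition function of an ideal gas of ghosts, each constrained to be allowed.

The points at which a run evaluates $a_X$ are its *probes*. A ghost with $n$ branchings *reaches* a position $x$ if $|u-x|<b+r_n$. A colloid that is not reached cannot affect the run. We call a ghost *short* if $b+r_n<\alpha/\sqrt3$, and *long* otherwise.

*Short ghosts.* Three points at mutual distances of at least $\alpha$ do not fit in a ball of radius less than $\alpha/\sqrt3$. A short ghost therefore reaches at most two colloids. Define

$$g_\gamma(x,y)=\chi_\gamma(\{x,y\})-\chi_\gamma(\{x\})-\chi_\gamma(\{y\})+\chi_\gamma(\emptyset).$$

This satisfies $|g_\gamma|\le2$ and vanishes unless both positions are reached. Let $G_\pm(x-y)$ be the integrals of its positive and negative parts over short ghosts. Both are even functions. The zero- and one-body terms are constant by translation invariance, so inclusion–exclusion turns Eq. (1) into

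$$\pi(X)\propto\exp\Big[-\sum_{i<j}V(X_i-X_j)+F(X)\Big],\tag{7}$$

where $V=U-G_++G_-$ and $F(X)=\int_{\rm long}\chi_\gamma(X)\,d\nu$.

A short ghost that reaches two colloids at separation $|x|\ge\alpha$ must have $n>(|x|-\alpha)/(2\ell)-2$. Its position lies in a lens of half-thickness at most $r_n+1$ and squared radius at most $2\alpha(r_n+1)$. The lens fits in a box of volume $C\alpha^{(d-1)/2}(n+1)^{(d+1)/2}$. Summing against $q_n\le2^{-n}$ yields

$$G_+(x)+G_-(x)\le\Gamma(x)=C_1\alpha^{(d-1)/2}e^{-(|x|-\alpha)/(4\ell)}\tag{8}$$

for $\alpha\le|x|<2\alpha$ and a suitable constant $C_1$. We set $\Gamma=0$ elsewhere. For $|x|\ge2\alpha$, both $G_\pm$ and $V$ vanish.

*Long ghosts.* Since $1/\sqrt3-1/2>1/13$, a long ghost has $\alpha\le26\ell(n+1)$. Its reach $b+r_n$ is thus at most $C(n+1)$, and it reaches at most $C(n+1)^d$ colloids. For each fixed $j$,

$$\sum_{n\ {\rm long}}q_n(n+1)^j\le C_je^{-c\alpha}.\tag{9}$$

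Let $D(x-y)$ be the $\nu$-measure of the long ghosts that reach both $x$ and $y$. Taking $j=2d$ shows that, for every $x$ and every nonoverlapping configuration $Y$,

$$\int D(y)\,dy\le Ce^{-c\alpha},\qquad\sum_jD(x-Y_j)\le Ce^{-c\alpha}.\tag{10}$$

Long ghosts are rare, but they carry the many-body forces, and we retain them exactly.

### D. Single-cluster variant

The potential $V$ is not known explicitly. We can, however, generate Poisson variables whose means are multiples of $G_\pm$ (Sec. II F), and this suffices to place bonds.

For a pair $(i,j)$, put $x=X_i-X_j$ and $x'=RX_i-X_j$. Fix a tolerance $0<\theta\le1$, which affects efficiency but not exactness. The *pair test* proceeds as follows.

1. If $U(x')=\infty$, bond the pair and stop.
2. Set $M=1+8[\Gamma(x)+\Gamma(x')]/\theta^2$ and $m_\pm=G_\pm(x)+G_\mp(x')$.
3. Draw independent Poisson variables $n_+$ and $n_-$, with means $(M+1)m_+$ and $Mm_-$.
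4. Leave the pair unbonded with probability $\min(1,e^{-\hat\Delta})$, where
$$\hat\Delta=U(x')-U(x)+(n_+-n_-)\ln(1+1/M).$$

Let $\bar p(x,x')$ be the overall probability of no bond. It is even in each argument, and hence unchanged when $i$ and $j$ are exchanged. It equals 1 if $|x|,|x'|\ge2\alpha$, so such pairs need no test.

Write $\Delta=V(x')-V(x)=U(x')-U(x)+m_+-m_-$. Exchanging $x$ and $x'$ exchanges $m_+$ and $m_-$ and leaves $M$ fixed. The probability of the counts $(n_-,n_+)$ in the reverse test, divided by that of $(n_+,n_-)$ in the forward test, is

$$e^{m_+-m_-}(1+1/M)^{-(n_+-n_-)}=e^{\Delta-\hat\Delta}.$$

With those counts the reverse test uses $-\hat\Delta$. Since $e^{-\hat\Delta}\min(1,e^{\hat\Delta})=\min(1,e^{-\hat\Delta})$, summing over the counts gives

$$e^{-V(x)}\,\bar p(x,x')=e^{-V(x')}\,\bar p(x',x).\tag{11}$$

To treat the long ghosts, let $Z_i$ be the union of the open balls of radius $b$ around $X_i$ and $RX_i$. This zone is unchanged when colloid $i$ is reflected. A ghost *touches* $i$ if one of its probes lies in $Z_i$. A cluster move now consists of these steps.

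1. Choose a pivot and a colloid uniformly at random. The colloid starts the cluster.
2. Take an unprocessed member $i$. Apply the pair test to $i$ and each nonmember within $2\alpha$ of $X_i$ or $RX_i$. Add the bonded colloids to the cluster.
3. Generate a Poisson process of long ghosts with intensity $\nu$, restricted to those that reach $X_i$ or $RX_i$. Discard those that reach either position of a previously processed member. Run the others, and store each allowed ghost with the list of colloids that it touches.
4. Add every colloid that is touched by a stored ghost that also touches $i$.
5. Repeat steps 2–4 until all members are processed. Then reflect the cluster.

All runs and tests use the unmoved configuration. There is no acceptance step.

### E. Full cluster decomposition

To decompose the whole configuration, we keep the pivot and the stored ghosts, and grow further clusters from the remaining colloids. No pair is tested twice. Once every colloid has been assigned, each cluster is reflected independently with probability $1/2$.

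**Theorem 1.** *Both variants satisfy detailed balance with respect to the exact distribution (1), at every colloid density and size ratio.*

*Proof.* Fix $R$. For a set $J$ of colloids, let $v_J(X)$ be the measure of the allowed long ghosts that touch exactly the members of $J$. Then $F=\sum_Jv_J$, including the term $J=\emptyset$.

In a Poisson process of long ghosts, call $J$ *active* if at least one such ghost occurs. These events are independent and have probabilities $1-e^{-v_J}$. Both variants reveal connected components of the structure formed by the pair bonds and the active sets. By Eq. (7), the joint weight of $X$ and this structure is proportional to

$$\prod_{\rm bonded}e^{-V(x)}[1-\bar p(x,x')]\prod_{\rm unbonded}e^{-V(x)}\bar p(x,x')\prod_{J\ {\rm active}}\big[e^{v_J(X)}-1\big].\tag{12}$$

Let $S$ be a union of clusters, and let $X^S$ result from reflecting $S$. We claim that the weight (12) is the same for $X^S$ as for $X$.

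If both members of a pair are reflected, $x$ and $x'$ only change sign. If exactly one is reflected, the pair is unbonded, so $U(x')$ is finite and no overlap arises. In that case $x$ and $x'$ are exchanged up to sign, and Eq. (11) applies.

An active set is either disjoint from $S$ or contained in it. Suppose first that $J\cap S=\emptyset$. The fields $a_X$ and $a_{X^S}$ agree outside $\bigcup_{i\in S}Z_i$, and a ghost that touches exactly $J$ never probes this union. By induction over its probes, its run is identical in the two configurations. The same holds with $X$ and $X^S$ exchanged, so $v_J(X^S)=v_J(X)$.

Suppose next that $J\subset S$. The map $(u,s,t,\zeta)\mapsto(Ru,-s,t,\zeta)$ preserves $\nu$, and $a_{RX}(Ru-sy)=a_X(u+sy)$. The zones are invariant under $R$, so $v_J(RX)=v_J(X)$. Now $X^S$ is obtained from $RX$ by reflecting the complement of $S$, and the first case applies. This proves the claim.

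Given the structure, a cluster $S$ is selected with probability $|S|/N$ in the single-cluster variant. In the full decomposition, all unions of clusters are equally likely. Either probability is the same for the reverse move. Since $X\mapsto X^S$ is a volume-preserving involution, summing over structures and pivots gives detailed balance. ∎

### F. Implementation issues

The colloids are stored in cell lists of side of order $\alpha$, so that evaluating $a_X$ takes bounded work. At most $5^d$ colloids lie within $2\alpha$ of any point. Each cluster member therefore needs at most $2\cdot5^d$ pair tests.

To obtain a Poisson variable of mean $MG_\pm(x)$, we generate the short ghosts that reach both colloids, with intensity $2M\nu$. Four runs on the same tape give $g_\gamma$, and the ghost is counted with probability $\max(\pm g_\gamma,0)/2$.

No loop over all tree sizes is needed. By the estimate preceding Eq. (8), ghosts of size $n$ in the bounding box have intensity at most $CM\alpha^{(d-1)/2}e^{-0.6n}$. We draw sizes from this geometric envelope, starting at the smallest relevant $n$, and thin them using the explicit value of $q_n$. Given $n$, the tree is uniform and can be generated in $O(n+1)$ steps. By the lemma, the expected work of a pair test is at most

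$$C\{1+M[\Gamma(x)+\Gamma(x')]\}\le C'\{1+\theta^{-2}[\Gamma(x)^2+\Gamma(x')^2]\}.\tag{13}$$

Long ghosts are generated by thinning in the same way. By Eq. (9), generating them, running them and listing the colloids they touch takes bounded expected work per cluster member.

Solvent observables remain accessible, because the lemma supplies an exact solvent configuration in any chosen cube, given $X$.

## III. Algorithm properties

### A. Bond probabilities

The first bound needs no assumption on the state of the colloids.

**Theorem 2.** *For every configuration and pivot, each pair is bonded with a probability within $\theta$ of the GCA value for a one-component fluid with potential $V$. A given colloid is touched by a long ghost with probability at most $Ce^{-c\alpha}$. A full decomposition takes expected work at most $C\theta^{-2}N\alpha^{d-1}$.*

*Proof.* Put $m=m_++m_-$, so that $m/M\le\theta^2/8$. Because $1/(M+1)\le\ln(1+1/M)\le1/M$, the mean of $\hat\Delta-\Delta$ lies in $[0,m/M]$ and its variance is at most $2m/M$. Thus $\langle|\hat\Delta-\Delta|\rangle\le\theta$. The function $\min(1,e^{-\Delta})$ is 1-Lipschitz, which proves the first statement. The others follow from Eqs. (8), (9) and (13). ∎

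The same estimate and Jensen's inequality give

$$\bar p(x,x')\ge e^{-\theta}\min(1,e^{-\Delta}).\tag{14}$$

The solvent attraction and the direct repulsion enter one bond test. Consequently, Eq. (14) depends only on their sum, even when both are large.

### B. Relaxation time

Let

$$W(x)=U(x)-\ln\frac{\Xi(a_{\{0,x\}})\,\Xi(a_\emptyset)}{\Xi(a_{\{0\}})^2}$$

be the potential of mean force between two isolated colloids. We call the suspension *stable* if $W\ge-E$ for a fixed $E\ge0$. Let $\eta=N\alpha^d/\Omega$, which is proportional to the colloid volume fraction. Choose $\alpha_0\ge1$, depending only on $d$ and the solvent, so that both bounds in Eq. (10) are at most 1 for $\alpha\ge\alpha_0$.

**Theorem 3.** *There are constants $\eta_0,c_1>0$, depending only on $d$ and $E$, with the following property. For a stable suspension with $\alpha\ge\alpha_0$ and $\eta\le\eta_0$, the single-cluster variant with $\theta=1$ has*

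*(a) spectral gap at least $c_1/N$, so that every square-integrable colloid observable has integrated autocorrelation time at most $N/c_1$ moves;*

*(b) mean cluster size at most 2 in equilibrium;*

*(c) mean work per move at most $C(1+\eta\,\alpha^{d-2})$ in equilibrium, where $C$ may also depend on $E$.*

We prove (a) here, and (b) and (c) in the next two subsections. The letter $A$ denotes constants that depend only on $d$ and $E$.

Since $|V-W|\le2D\le2$, we have $V\ge-E-2$. Given the other colloids $Y$, the conditional density $\pi(x|Y)$ of one colloid is proportional to

$$I(x|Y)=\exp\Big[-\sum_jV(x-Y_j)+F(Y\cup\{x\})-F(Y)-F(\{x\})+F(\emptyset)\Big],$$

with $I=0$ in case of overlap. A ghost contributes to a second difference of $F$ only if it reaches both colloids involved. Adding a colloid $y$ to $Y$ therefore multiplies $I$ by $e^{-V(x-y)}$ and by a factor between $e^{-2D(x-y)}$ and $e^{2D(x-y)}$.

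Adding the colloids one at a time, we see that $I$ is within a factor $e^2$ of $\exp[-\sum_jV(x-Y_j)]$. At most $5^d$ terms of this sum are nonzero, so $I\le A$. If $4^d\eta\le1/2$, at least half of the volume is farther than $2\alpha$ from all of $Y$, and $\int I\,dx\ge e^{-2}\Omega/2$. Hence

$$\pi(x|Y)\le\frac{2e^4}{\Omega}\exp\Big[-\sum_jV(x-Y_j)\Big]\le\frac A\Omega.\tag{15}$$

Splitting the integral at $|x-y|=2\alpha$, we also find

$$\int|I(x|Y\cup\{y\})-I(x|Y)|\,dx\le A(4\alpha)^d+A\int D\le A'\alpha^d.$$

Thus adding or removing one colloid changes $\pi(\cdot|Y)$ by at most $A\alpha^d/\Omega$ in total variation.

Consider the heat-bath chain $T_0$, which resamples a random colloid from its conditional distribution. We use the standard coupling argument, applied to hard spheres in Ref. [20]. Let two configurations differ in $j$ positions. Choose the same colloid in both and couple its new positions optimally. Comparing both conditional distributions with the one given only the shared colloids shows that they differ by at most $2jA\alpha^d/\Omega$. The expected number of differences after the step is therefore at most

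$$j-\frac jN+\frac{2jA\eta}{N}\le j\Big(1-\frac1{2N}\Big)$$

if $\eta_0$ is small enough. Autocovariances of bounded functions then decay at least at this geometric rate. Since $T_0$ is reversible, the spectral theorem shows that its norm on mean-zero functions is at most $1-1/(2N)$.

Next we compare $T_0$ with the cluster chain $T$. Suppose that the seed is at $x$. Its image $x'=Rx$ is uniform in the volume. By Eq. (14) and $V\ge-E-2$, each of the at most $2\cdot5^d$ tested pairs stays unbonded with probability at least $e^{-E-3}e^{-V(x'-Y_j)}$.

The long ghosts that touch both the seed and another colloid have measure at most

$$\sum_j[2D(x-Y_j)+2D(x'-Y_j)]\le4,$$

so none occurs with probability at least $e^{-4}$. The seed therefore moves alone with probability at least $A^{-1}\exp[-\sum_jV(x'-Y_j)]$.

By Eq. (15), $T\ge2c_1T_0$ as transition kernels, for some $0<c_1<1/2$ depending only on $d$ and $E$. Hence $T=2c_1T_0+(1-2c_1)T_1$, where $T_1$ is a Markov kernel that preserves $\pi$. The norm of $T$ on mean-zero functions is then at most $1-c_1/N$, which proves (a). ∎

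### C. Cluster size

Fix the pivot and define

$$\kappa(x,y)=1_{|x-y|<2\alpha}+1_{|Rx-y|<2\alpha}+2D(x-y)+2D(Rx-y)\le6.$$

Given $X$, this bounds the expected number of pair bonds and active sets that join colloids at $x$ and $y$. Its integral over either argument is at most $A\alpha^d$.

Every cluster member is connected to the seed $i_0$ by a shortest chain $i_0,\dots,i_l$. Such a chain uses distinct bonds and active sets, and these occur independently. Its probability is thus at most $\prod_{r=1}^l\kappa(X_{i_{r-1}},X_{i_r})$.

We average over $X_{i_l},X_{i_{l-1}},\dots,X_{i_1}$ in turn, using Eq. (15), and sum over the labels. The total for chains of length $l$ is at most $(A\eta)^l$, which is at most $2^{-l}$ for small $\eta_0$. Summing over $l\ge0$ proves (b). ∎

### D. Efficiency

Put $H(x,y)=\Gamma(x-y)^2+\Gamma(Rx-y)^2$. Each member is processed with fresh random numbers. By Eq. (13), the mean work of a move is therefore at most

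$$C\,\Big\langle\sum_{i\in{\rm cluster}}\Big[1+\sum_{j\ne i}H(X_i,X_j)\Big]\Big\rangle.$$

By Eq. (8), $\Gamma^2$ has height of order $\alpha^{d-1}$ on a shell of area of order $\alpha^{d-1}$ and bounded effective thickness. The integral of $H$ over either argument is thus at most $C\alpha^{2d-2}$. Averaging $H$ over one colloid with Eq. (15), and summing over its label, gives at most $H_*=C\eta\,\alpha^{d-2}$.

We insert the chain bound of Sec. III C for the event that $i=i_l$ belongs to the cluster. If $j$ is not on the chain, we average over $X_j$ first and obtain at most $2^{-l}H_*$. If $j$ is one of the $l$ earlier members of the chain, we bound the last factor $\kappa$ by 6 and average $H$ over $X_i$ first. This gives at most $6l\,2^{-(l-1)}H_*$. Both series converge, which proves (c). ∎

For $d=3$, a pair test near contact may cost of order $\alpha^2$, but near-contacts occur with a frequency of order $\eta/\alpha$. One autocorrelation time then costs $O(N\alpha)$ operations, whereas a single pass through the explicit solvent costs of order $N\alpha^3/\eta$. For $d=2$, the cost per colloid is bounded independently of the size ratio.

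## IV. Examples

### A. Stabilized colloids in a hard-sphere solvent

Take solvent spheres of unit diameter in $d=3$, with hard colloid–solvent exclusion. The value of $\lambda_{\rm spec}$ in Ref. [18] establishes Eq. (3) for $4\pi z/3<11.6$. According to the approximate Carnahan–Starling equation, this corresponds to reservoir volume fractions up to about 0.18. For comparison, the efficiency study of Ref. [3] uses a solvent volume fraction of 0.1.

In this range, Theorems 1 and 2 apply to any $U$ of the form specified in Sec. II A, including bare hard spheres. Theorem 3 applies when a repulsion keeps the net attraction bounded. By Eq. (8), a screened repulsion with $U\ge\Gamma$ suffices, as does any weaker repulsion for which $W\ge-E$.

### B. A soft solvent above the percolation threshold

Let $o(x)$ be the overlap volume of two balls of unit diameter at separation $x$, divided by the volume of one ball. Define

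$$\phi(x)=-\ln[1-o(x)/2].\tag{16}$$

This potential is bounded, repulsive and of range 1. The function $1-e^{-\phi}$ is an autocorrelation and hence positive definite, so $\lambda_{\rm spec}=\infty$. Theorems 1–3 therefore apply at every activity. The original algorithm behaves differently.

**Proposition.** *In the infinite pure solvent (16), the probability that the GCA of Ref. [3] has an infinite cluster tends to one as $z\to\infty$.*

*Proof.* We first bound the density fluctuations. For a bounded field $h$ of compact support, write $\xi_x=h(x)e^{-\phi_\omega(x)}$ and $\nabla_xf=f(\omega\cup\{x\})-f(\omega)$. Let $\mathcal L$ generate births at rate $\xi_x$ and deaths at unit rate. Its Dirichlet form is $\mathcal E(f)=\langle\int\xi_x(\nabla_xf)^2dx\rangle$. The coercivity identity of Kondratiev, Kuna and Ohlerich [21] gives

$$\langle(\mathcal Lf)^2\rangle\ge\mathcal E(f)+\Big\langle\iint\xi_x\xi_y\,[1-e^{-\phi(x-y)}]\,\nabla_xf\,\nabla_yf\,dx\,dy\Big\rangle.$$

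As they observed, positive definiteness makes the last term nonnegative. The spectral gap is then at least 1, that is, $\operatorname{Var}f\le\mathcal E(f)$. For the number $n_Q$ of particles in a bounded region $Q$, this reads $\operatorname{Var}n_Q\le\langle n_Q\rangle$.

Now multiply the activity in $Q$ by $e^{-t}$. The mean satisfies $d\langle n_Q\rangle_t/dt=-\operatorname{Var}_tn_Q\ge-\langle n_Q\rangle_t$, so $\langle n_Q\rangle_t\ge e^{-t}\langle n_Q\rangle_0$. Integrating over $0\le t\le1$ and passing to the unique infinite-volume state [18], of density $\rho$, we obtain

$$\langle e^{-n_Q}\rangle\le\exp[-(1-e^{-1})\rho|Q|].\tag{17}$$

Jensen's inequality gives $\rho\ge z\exp(-\rho\int\phi)$, so $\rho\to\infty$ as $z\to\infty$.

Place the pivot at the origin. In the half-space $x_1\ge1$, take a two-dimensional quadrant of cubic cells of side $s=1/(4\sqrt d)$. Call a cell $Q$ *full* if both $Q$ and $-Q$ contain at least $m$ particles, and in that case select $m$ particles in each. By Eq. (17) and Markov's inequality, the probability that none of $j$ given cells is full is at most $\epsilon_1^j$, where $\epsilon_1=2\exp[m-(1-e^{-1})\rho s^d]$.

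Let $Q'$ equal $Q$ or share a face with it. For $x\in Q$ and $y\in-Q'$, we have $|x-y|\ge2$ and $|Rx-y|\le1/2$. The GCA therefore bonds these pairs independently, each with probability at least some $p_0>0$ that does not depend on $z$.

Call a full cell $Q$ *good* if, for every such $Q'$ that is full, these bonds connect all selected particles of $Q$ and $-Q'$. Given the positions, these events are independent for different $Q$, since they involve disjoint sets of pairs. Each fails with probability at most $\epsilon_2(m)$. Here $\epsilon_2(m)\to0$, because a random bipartite graph on $m+m$ vertices with fixed edge probability is connected with probability tending to one.

Thus the probability that none of $j$ given cells is good is at most $(\epsilon_1+\epsilon_2)^j$. Taking first $m$ and then $z$ large makes $\epsilon_1+\epsilon_2$ arbitrarily small. The Peierls contour argument then gives an infinite path of adjacent good cells with probability tending to one. The selected particles along this path belong to one cluster. ∎

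## V. Summary and conclusions

We have represented an interacting solvent exactly as an ideal gas of ghosts, and used this representation to build a rejection-free geometric cluster algorithm for the colloids alone. At any colloid density, a full decomposition costs $O(\alpha^{d-1})$ per colloid. For stable suspensions below a fixed volume fraction, the work per colloid and per autocorrelation time is $O(\alpha^{d-2})$, compared with order $\alpha^d$ for a single colloid move in the original GCA. Percolation of the solvent plays no role, and the mixing condition (3) takes its place.

The results have definite limits. Exactness requires a known value of $k$ that satisfies Eq. (5). The mixing condition concerns all fields below $\lambda$, so it is not expected to hold beyond a phase transition of the solvent. For three-dimensional hard spheres, its proven range ends below the percolation threshold, and the gain established there is the reduction in cost. Finally, our bound on the prefactor is exponential in $\lambda|\Lambda|$, because blocks are sampled by simple trials. The improvement is therefore one of scaling with $\alpha$, and we have not determined the size ratio at which it pays off in practice.
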